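\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16.0cm,textheight=22.0cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
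\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Fourier uniqueness in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakan, Hedenmalm, Montes-Rodr\'\i{}guez, Radchenko, and Viazovska proved Fourier uniqueness on the spheres of radii $\sqrt n$ in $\R^4$ for the functions $|x|^{-2}\int\e^{\imag\pi\tau|x|^2}\psi(\tau)\diff\tau$ with $\psi\in L^1(\R)$. We prove it in every dimension $d$, with the factor $|x|^{-d/2}$, up to explicit exceptions when $d\le3$. The function need not be radial, and the representation is needed only near infinity. The factor $|x|^{-d/2}$ cannot be enlarged, not even by a logarithm. We also find all dimensions, exponents, and spacings of the squared radii for which uniqueness holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
Throughout, $d$ is a positive integer and
\[
a:=d/4.
\]
The positive integers are denoted by $\Z_+$, the unit sphere of $\R^d$ by $\Sph^{d-1}$, and the upper half-plane by $\Hyp$. Geodesics and Lipschitz conditions on $\Hyp$ refer to the hyperbolic metric $|\diff z|/\im z$, and $S(z):=-1/z$. An integral $\int_{-1}^1\cdots\diff z$ is taken along the upper unit semicircle. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to a constant factor. Finally, $\theta(z):=\sum_{n\in\Z}\e^{\imag\pi n^2z}$ is the theta function, and $\lambda$ is the modular lambda function.

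\subsection{Gaussians and the Wiener algebra}
We normalize the Fourier transform as $\hat f(y)=\int\e^{-\imag2\pi\langle x,y\rangle}f(x)\diff x$, and extend it to tempered distributions. The Gaussians $G_z(x):=\e^{\imag\pi z|x|^2}$, $z\in\Hyp$, satisfy
\begin{equation}
\hat G_z=(z/\imag)^{-2a}G_{-1/z}.
\label{eq:GL}
\end{equation}
A semicircular geodesic $\gamma$ through $\imag$ is reversed by $S$. For $E$ integrable on $\gamma$, a change of variables therefore gives
\begin{equation}
\bigg(\int_\gamma E(z)\,G_z\,\diff z\bigg)^{\wedge}
=\int_\gamma(z/\imag)^{2a-2}E(-1/z)\,G_z\,\diff z.
\label{eq:contour}
\end{equation}

Superpositions of Gaussians with real parameter lead to the Wiener algebra $\calA$ of the half-line. It consists of the functions
\begin{equation}
g(t)=\int_\R\e^{\imag\pi\tau t}\psi(\tau)\diff\tau,\qquad t\ge0,
\label{eq:A}
\end{equation}
with $\psi\in L^1(\R)$. We call $\psi$ a density of $g$. The elements of $\calA$ tend to $0$ at infinity, and $\calA$ is preserved by dilations and by multiplication by $\e^{\imag\pi ct}$, $c\in\R$. We use that $\calA$ contains
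\begin{enumerate}
\item[(A1)] every $g$ with $g,g'\in L^2(0,\infty)$;
\item[(A2)] every continuous convex function which decreases to $0$;
\item[(A3)] $t^a\varphi(t)$, whenever $\varphi$ is smooth on $[0,\infty)$ with compact support.
\end{enumerate}
Here (A1) follows from the Plancherel theorem and the Cauchy--Schwarz inequality after even extension, and (A2) is P\'olya's theorem. For (A3), multiply $\e^t\varphi(t)$ by $t^a\e^{-t}$, which has a multiple of $(1+\imag\pi\tau)^{-a-1}$ as a density.

\section{Main results}

\subsection{The setup}
For $s\in\R$, let $\calW_s(\R^d)$ be the space of tempered distributions $\Psi$ on $\R^d$ which, \emph{outside some ball}, have the form
\begin{equation}
\Psi(x)=|x|^{-s}\int_\R\e^{\imag\pi\tau|x|^2}\,\psi\Big(\tau,\frac{x}{|x|}\Big)\diff\tau,
\qquad\psi\in L^1(\R\times\Sph^{d-1}).
\label{eq:class}
\end{equation}
No regularity is required inside the ball. If $\Psi$ is radial, we may average over the sphere and take $\psi\in L^1(\R)$. By (A2) these spaces decrease as $s$ increases, and by (A1) they all contain the Schwartz space. Also by (A1), $\calW_{d/2}(\R^d)$ contains every tempered distribution $\Psi$ for which $|x|\Psi$ and $\nabla\Psi$ are square integrable near infinity. It is much larger than that: by (A2), its elements need not be square integrable near infinity.

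We say that $\Psi$ \emph{vanishes on the sphere} $|x|=r_0$ if, for each spherical harmonic $Y$, the distribution
\[
r\mapsto\int_{\Sph^{d-1}}\Psi(r\omega)Y(\omega)\diff\omega
\]
is continuous near $r_0$ and vanishes at $r_0$. If $\Psi$ is continuous near the sphere, this is the usual notion.

\subsection{Fourier uniqueness at the critical exponent}
Radchenko and Viazovska \cite{RV} recovered an even Schwartz function on the line from the values of the function and its Fourier transform at the points $\sqrt n$. For higher dimensions, see \cite{Sto}, \cite{BRS}, and \cite{RaSt}. Some hypothesis on the function is needed: Bondarenko and Seip \cite{BS} showed that uniqueness fails for continuous Fourier-invariant functions in $L^1(\R)\cap L^2(\R)$.

In \cite{BHMRV1}, Bakan, Hedenmalm, Montes-Rodr\'\i{}guez, Radchenko, and Viazovska obtained uniqueness for $d=4$ under a weak hypothesis. They assume that $\Psi$ is radial, that \eqref{eq:class} holds with $s=2$ on the whole space, and that $|x|^2\Psi(x)\to0$ at the origin. Their proof rests on the uniqueness theory of Hedenmalm and Montes-Rodr\'\i{}guez for the Klein--Gordon equation \cite{HM1}, \cite{HM2}, \cite{HM3}. In \cite{BHMRV2} they carry the method over to even dimensions, and express the hope that the conditions it gives are optimal or nearly so. We find the optimal exponent in every dimension. Put
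\[
\Theta_d(t):=\int_{-1}^1\theta(z)^{4-d}\e^{\imag\pi tz}\diff z,\qquad d=1,2,3.
\]

\begin{thm}
Let $\Psi\in\calW_{d/2}(\R^d)$, and suppose that $\Psi$ and $\hat\Psi$ vanish on the spheres of radii $\sqrt n$, $n\in\Z_+$.
\begin{enumerate}
\item[(a)] If $d\ge4$, then $\Psi=0$.
\item[(b)] If $d=2$ or $d=3$, then $\Psi$ is a multiple of $\Theta_d(|x|^2)$.
\item[(c)] If $d=1$, then $\Psi$ is a linear combination of $\Theta_1(x^2)$ and $x\Theta_3(x^2)$.
\end{enumerate}
\label{thm:main}
\end{thm}

The exceptions are Schwartz functions which do satisfy the hypotheses; those in (c) appear in \cite{RV}. Since $\Theta_d(0)=2$, they are excluded by the condition $\Psi(0)=0$, together with $\Psi'(0)=0$ if $d=1$.

By the four squares theorem, (a) has the following consequence. Its instance $d=4$ is the theorem of \cite{BHMRV1}, without the hypothesis at the origin.

\begin{cor}
Let $d\ge4$, $\psi\in L^1(\R)$, and $\Psi(x)=|x|^{-d/2}\int_\R\e^{\imag\pi\tau|x|^2}\psi(\tau)\diff\tau$. If $\Psi$ and $\hat\Psi$ vanish on $\Z^d\setminus\{0\}$, then $\Psi=0$; equivalently, $\psi$ belongs to the Hardy space $H^1_+(\R)$.
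\end{cor}

Here $\hat\Psi$ is continuous off the origin, by Lemma \ref{lem:FT} below.

\subsection{Omitting finitely many spheres}
Theorem \ref{thm:main} will be derived from a more precise statement about radial functions. For $p,q\in\Z_+$, let $\calR_{p,q}$ be the space of rational functions
\[
R(w)=\frac{\Pi(w)}{w^{p-1}(1-w)^{q-1}},\qquad \Pi\text{ a polynomial of degree}<p+q-\lceil a\rceil.
\]
Following \cite{RV}, we associate with $R$ the function
\[
F_R(x):=\int_{-1}^1\theta(z)^{4-d}R(\lambda(z))\,G_z(x)\,\diff z.
\]

\begin{thm}
Let $p,q\in\Z_+$. Consider the radial $\Psi\in\calW_{d/2}(\R^d)$ such that $\Psi$ vanishes on $|x|^2=n$ for all integers $n\ge p$, and $\hat\Psi$ vanishes on $|y|^2=n$ for all integers $n\ge q$. These are exactly the functions $F_R$ with $R\in\calR_{p,q}$, where for $d=4$ we also require $R(\infty)=0$. They form a space of dimension $\max\{0,p+q-\lceil d/4\rceil\}$ if $d\ne4$, and of dimension $p+q-2$ if $d=4$.
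\label{thm:radial}
\end{thm}

\subsection{The full range of parameters}
Other spacings have been studied for smoother functions. See Radchenko and Stoller \cite{RS} for Schwartz functions with $d\ge5$, and Kulikov, Nazarov, and Sodin \cite{KNS} for a Sobolev class with $d=1$. For the spaces $\calW_s$ we have a complete answer.

\begin{thm}
Let $d\in\Z_+$, $s\in\R$, and $\alpha,\beta>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] If $\Psi\in\calW_s(\R^d)$ vanishes on $|x|^2=\alpha n$ and $\hat\Psi$ vanishes on $|y|^2=\beta n$, for all $n\in\Z_+$, then $\Psi=0$.
\item[(ii)] $s\ge d/2$, and either $\alpha\beta<1$, or $\alpha\beta=1$ and $d\ge4$.
\end{enumerate}
If $s\ge d/2$ and $\alpha\beta<1$, any finite number of the spheres may be omitted.
\label{thm:range}
\end{thm}

A dilation reduces this theorem to the case $\alpha=\beta=1/b$, where $b:=(\alpha\beta)^{-1/2}$. We use the parameter $b$ from now on. The condition on $s$ is necessary in a strong sense.

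\begin{prop}
For $b>0$, the smooth function
\[
\Xi_b(x):=\sin(\pi b|x|^2)\,|x|^{1-d/2}J_{(d-2)/4}\big(\pi\sqrt{1+b^2}\,|x|^2\big),
\]
where $J$ is the Bessel function, is its own Fourier transform and vanishes whenever $b|x|^2\in\Z$. If $\Lambda$ is a positive continuous function on $[0,\infty)$ such that $1/\Lambda$ is convex and decreases to $0$, then
\[
\Xi_b(x)=\Lambda(|x|^2)\,|x|^{-d/2}\int_\R\e^{\imag\pi\tau|x|^2}\psi(\tau)\diff\tau
\]
for some $\psi\in L^1(\R)$. In particular, $\Xi_b\in\calW_s(\R^d)$ for every $s<d/2$.
\label{prop:sharp}
\end{prop}

\begin{rem}
Our proofs use neither the Klein--Gordon equation nor ergodic theory. We view $\Psi$ as a functional on holomorphic functions in $\Hyp$, and expand a test function in a hyperbolic Fourier series of weight $d/2$. Such expansions are known; see \cite{RV}, \cite{BRS}, and \cite{HM4}. Their construction by a Cauchy integral in the variable $\lambda$, with moment conditions and propagation of the bounds from a fundamental domain, is found in Hedenmalm's paper \cite{Hed}. We carry it out in Section \ref{sec:split} because we need the precise growth rate $(\im z)^{-d/4}$. Even at this rate, the functional need not be defined on either half of the expansion. The new step is a summation method which truncates both halves compatibly, so that their sum stays bounded (Section \ref{sec:sum}).
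\end{rem}

\section{Passage to the half-plane}

\subsection{Integrals along geodesics}
For a function $\sigma\ge0$ on $\Hyp$, let $\|\sigma\|_{\mathrm{geo}}$ be the supremum of $\int_\gamma\sigma(z)|\diff z|/\im z$ over all geodesics $\gamma$. If $\log\sigma$ is Lipschitz, then
\begin{equation}
\|\sigma\|_{\mathrm{geo}}\lesssim\sup_{\xi\in\R}\int_0^\infty\sigma(\xi+\imag r)\frac{\diff r}{r},
\label{eq:vertical}
\end{equation}
with a constant depending only on the Lipschitz constant. To see this, cut a semicircle at its top, and parametrize the half which ends at $\xi\in\R$ by $r=|z-\xi|$. There $|\diff z|/\im z\le2\,\diff r/r$, and $z$ lies within a bounded distance of $\xi+\imag r$.

For a function $V$ on $\Hyp$, put
\[
[V](z):=(\im z)^a|V(z)|,\qquad V^\sharp(z):=(z/\imag)^{-2a}V(-1/z).
\]
Then $V^{\sharp\sharp}=V$ and $[V^\sharp]=[V]\circ S$. Let $\calX$ be the space of holomorphic $V$ with
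\[
\|V\|:=\|[V]\|_{\mathrm{geo}}<\infty.
\]
Real translations and $V\mapsto V^\sharp$ are isometries of $\calX$. The mean value property on the disk of radius $\frac12\im z$ about $z$, and the Cauchy estimates, give
\begin{equation}
|V(z)|\lesssim\|V\|(\im z)^{-a},\qquad|V'(z)|\lesssim\|V\|(\im z)^{-a-1}.
\label{eq:pointwise}
\end{equation}
By \eqref{eq:vertical}, a holomorphic function $V$ belongs to $\calX$ if
\begin{equation}
[V](z)\lesssim\min\{\im z,1/\im z\}^a.
\label{eq:inX}
\end{equation}
This applies to $e_t(z):=\e^{\imag\pi tz}$, $t>0$, and by dilation $\|e_t\|=t^{-a}\|e_1\|$.

\subsection{The functional and the Fourier transform}
For $\psi\in L^1(\R)$, we define
\[
L_\psi(V):=\frac{\pi^a}{\Gamma(a)}\int_\R\int_0^\infty V(\tau+\imag r)\,r^{a-1}\diff r\,\psi(\tau)\diff\tau,\qquad V\in\calX.
\]
The integral converges absolutely, and $|L_\psi(V)|\lesssim\|\psi\|_{L^1}\|V\|$.

\begin{lem}
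Let $g\in\calA$ have density $\psi$, and let $\Psi$ be the locally integrable function $|x|^{-2a}g(|x|^2)$ on $\R^d$. Then, as distributions on $\R^d$,
\begin{equation}
\Psi(x)=L_\psi(e_{|x|^2}),\qquad\hat\Psi(y)=L_\psi(e_{|y|^2}^\sharp).
\label{eq:L}
\end{equation}
Moreover, $\hat\Psi(y)=|y|^{-2a}\big(g(0)+g_1(|y|^2)\big)$ for some $g_1\in\calA$.
\label{lem:FT}
\end{lem}

\begin{proof}
The first identity is Euler's integral for $\Gamma(a)$. The second follows from \eqref{eq:GL} and Fubini's theorem, which applies because $\|e^\sharp_{|y|^2}\|=\|e_1\|\,|y|^{-d/2}$ is integrable against Schwartz functions.

For $t>0$ and real $\tau\ne0$, we claim that
\[
\frac{\pi^a}{\Gamma(a)}\int_0^\infty e_t^\sharp(\tau+\imag r)\,r^{a-1}\diff r=t^{-a}\kappa(t/\tau),
\qquad
\kappa(\xi):=\frac{(\imag\pi\xi)^a}{\Gamma(a)}\int_0^1(u(1-u))^{a-1}\e^{-\imag\pi\xi u}\diff u.
\]
For $\tau$ on the positive imaginary axis, this is the substitution $\tau+\imag r=\tau/u$. Both sides are holomorphic for $\tau\in\Hyp$ and continuous up to $\R\setminus\{0\}$, so the claim follows.

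For $\xi>0$, replace the segment $[0,1]$ by the downward vertical rays from $0$ and $1$. This gives
\[
\kappa(\xi)=\kappa_0(\xi)+\e^{\imag\pi(a-\xi)}\overline{\kappa_0(\xi)},\qquad
\kappa_0(\xi):=\frac1{\Gamma(a)}\int_0^\infty\e^{-r}r^{a-1}\Big(1+\frac{\imag r}{\pi\xi}\Big)^{a-1}\diff r.
\]
As $\kappa(-\xi)=\overline{\kappa(\xi)}$, we obtain
\begin{equation}
\kappa(\xi)=1+\e^{\imag\pi a\sgn\xi}\e^{-\imag\pi\xi}+\kappa_1(\xi),
\label{eq:kappa}
\end{equation}
where $\kappa_1$ and $\kappa_1'$ are $\Ordo(1/|\xi|)$ at infinity. By (A1) and (A3), the functions $t\mapsto\kappa_1(\pm t)$ belong to $\calA$. Let $\varphi_\pm$ be densities for them. Then $t\mapsto\kappa_1(t/\tau)$ has the density $|\tau|\varphi_{\sgn\tau}(|\tau|\,\cdot)$, whose $L^1$ norm is bounded in $\tau$. For $t=|y|^2$, we now have
\[
t^a\hat\Psi(y)=g(0)+\int_\R\e^{\imag\pi a\sgn\tau}\e^{-\imag\pi t/\tau}\psi(\tau)\diff\tau+\int_\R\kappa_1(t/\tau)\psi(\tau)\diff\tau.
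\]
The first integral is in $\calA$ by the substitution $\tau\mapsto-1/\tau$, and the second by Fubini's theorem.
\end{proof}

\subsection{The behavior on bounded sets}
The zeros of $\hat\Psi$ force the representation \eqref{eq:class} to hold everywhere.

\begin{lem}
Let $b\ge1$, let $\Psi\in\calW_{d/2}(\R^d)$ be radial, and suppose that $\hat\Psi$ vanishes on $|y|^2=n/b$ for all large integers $n$. Then $\Psi(x)=|x|^{-2a}g(|x|^2)$ as a distribution on all of $\R^d$, where $g\in\calA$ and $g(0)=0$.
\label{lem:local}
\end{lem}

\begin{proof}
Write $\Psi=\Psi_0+|x|^{-2a}g_0(|x|^2)$, where $g_0\in\calA$ and $\Psi_0$ is a radial distribution with compact support, of order $m$ say. Then $\hat\Psi_0(y)=B(|y|^2)$ with $B$ entire. Every derivative of $\hat\Psi_0$ is $\Ordo(|y|^m)$ at infinity, so $B^{(j)}(t)=\Ordo(t^{(m-j)/2})$ as $t\to+\infty$. By Lemma \ref{lem:FT},
\[
\hat\Psi(y)=|y|^{-2a}(f+g_1)(|y|^2),\qquad f(t):=t^aB(t)+g_0(0),
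\]
where $g_1\in\calA$ has a density $\psi_1$. We first show that $f\in\calA$.

Let $f_1$ be a smooth function on $\R$ which equals $0$ for $t\le1$ and $f$ for $t\ge2$. Then $f-f_1\in\calA$ by (A1) and (A3). Write $f_1$ in the form \eqref{eq:A} on the whole line, with a tempered distribution $\mu$ as density. For each $k$, the function $(t^kf_1)^{(j)}$ is integrable for all large $j$, so that $\tau^j\mu^{(k)}$ is bounded. Hence $\mu$ is the sum of a Schwartz function and a distribution $\mu_0$ supported in $(-\frac12,\frac12)$.

The $2b$-periodization of $\mu_0+\psi_1$ equals $\frac1{2b}\sum_{n\in\Z}c_n\e^{-\imag\pi n\tau/b}$, where the $c_n$ grow at most polynomially. They decrease rapidly as $n\to+\infty$, because $(f+g_1)(n/b)=0$ for large $n$. Multiply this periodization by a function $\varphi\in C_c^\infty(-1,1)$ which equals $1$ on $[-\frac12,\frac12]$. The product is $\mu_0+\psi_2$ with $\psi_2\in L^1(\R)$, and its transform \eqref{eq:A} is
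\[
\frac1{2b}\sum_{n\in\Z}c_n\int_\R\e^{\imag\pi\tau(t-n/b)}\varphi(\tau)\diff\tau.
\]
This function and its derivative decrease rapidly as $t\to+\infty$. By (A1), the transform of $\mu_0$ is therefore in $\calA$, and so is $f$.

Thus $\hat\Psi(y)=|y|^{-2a}g_2(|y|^2)$ with $g_2\in\calA$. Lemma \ref{lem:FT}, applied to $\hat\Psi$, gives $\Psi(x)=|x|^{-2a}(g_2(0)+g(|x|^2))$ with $g\in\calA$. Here $g_2(0)=0$, since $|x|^{2a}\Psi(x)\to0$ at infinity. One more application of the lemma gives $g(0)=\lim_{t\to\infty}g_2(t)=0$.
\end{proof}

\subsection{Bounded convergence}
The next lemma is where we use that $\psi$ is a function and not just a measure.

\begin{lem}
Let $\psi\in L^1(\R)$ have integral $0$. If $\sup_j\|V_j\|<\infty$ and $V_j\to V\in\calX$ locally uniformly in $\Hyp$, then $L_\psi(V_j)\to L_\psi(V)$.
\label{lem:cont}
\end{lem}

\begin{proof}
We may assume that $V=0$. A bounded function which annihilates $(\tau-w)^{-2}$ for all $w\in\C\setminus\R$ has a Poisson integral with zero gradient, so it is constant. Hence these kernels span a dense subspace of the $L^1$ functions with integral $0$, and it suffices to treat $\psi(\tau)=(\tau-w)^{-2}$. By Cauchy's formula, $L_\psi(V_j)=0$ if $\im w<0$, while for $\im w>0$,
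\[
L_\psi(V_j)=2\pi\imag\,\frac{\pi^a}{\Gamma(a)}\int_0^\infty V_j'(w+\imag r)\,r^{a-1}\diff r.
\]
This tends to $0$ by \eqref{eq:pointwise} and dominated convergence.
\end{proof}

\section{Summation of hyperbolic Fourier series}
\label{sec:sum}

In this section and the next, $b\ge1$ is fixed, and \emph{periodic} means $2b$-periodic.

\subsection{An almost invariant function}
Let $\Gamma_b$ be the Hecke group generated by $S$ and $T(z):=z+2b$. We recall that
\[
D:=\{z\in\Hyp:\ |\re z|\le b,\ |z|\ge1\}
\]
is a fundamental domain for $\Gamma_b$. Every point is brought into $D$ in finitely many steps by alternately translating it into the strip $|\re z|\le b$ and applying $S$ if $|z|<1$. The $\Gamma_b$-invariant function $h(z):=\max_{\gamma\in\Gamma_b}\im\gamma(z)$ equals $\im z$ on $D$. We put
\[
\rho(z):=\max\{1,h(z)\}^{-a/2},\qquad
\ell(\xi+\imag\eta):=\int_\eta^\infty\rho(\xi+\imag r)\frac{\diff r}{r}.
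\]
The integral converges since $h(z)\ge\im z$. Each function $\log\im\gamma(z)$ is $1$-Lipschitz, so $\log\rho$ is $\frac a2$-Lipschitz. As $\rho\le1$, so is $\rho$.

\begin{lem}
The function $\ell$ is periodic and Lipschitz, and $\ell-\ell\circ S$ is bounded on $\Hyp$.
\label{lem:ell}
\end{lem}

\begin{proof}
Periodicity is clear. We have $\eta|\partial_\eta\ell|=\rho\le1$ and $\eta|\partial_\xi\ell|\le\eta\int_\eta^\infty\frac a2r^{-2}\diff r=\frac a2$, so $\ell$ is Lipschitz. Since $h(\imag r)\ge\max\{r,1/r\}$, the function $\ell$ is bounded on the imaginary axis, and hence on the $S$-invariant sector $\eta\ge|\xi|$.

Now let $z=\xi+\imag\eta$ with $\eta<|\xi|$. For $\eta\le r\le|\xi|$, the points $S(\xi+\imag r)$ and $-1/\xi+\imag r/\xi^2$ differ by at most $r^2/|\xi|^3$, and their imaginary parts are at least $r/(2\xi^2)$. Their hyperbolic distance is thus at most $2r/|\xi|$. By the invariance of $\rho$,
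\[
\rho(\xi+\imag r)=\rho(-1/\xi+\imag r/\xi^2)+\Ordo(r/|\xi|).
\]
Integration against $\diff r/r$ over $[\eta,|\xi|]$ yields
\[
\ell(z)-\ell(\xi+\imag|\xi|)=\ell(-1/\xi+\imag\eta/\xi^2)-\ell(-1/\xi+\imag/|\xi|)+\Ordo(1).
\]
The two subtracted terms are values in the sector, and the first term on the right is $\ell(S(z))+\Ordo(1)$.
\end{proof}

\subsection{A pointwise $\bar\partial$ estimate}
We use a classical weighted Cauchy kernel.

\begin{lem}
Let $\sigma>0$ be a function on $\Hyp$ such that $\log\sigma$ is $\frac{3a}4$-Lipschitz. If $F$ is measurable and periodic with $(\im z)^{a+1}|F(z)|\le\sigma(z)$, then $\bar\partial u=F$ has a periodic solution with $[u]\le C\sigma$, where $C$ depends only on $a$.
\label{lem:dbar}
\end{lem}

\begin{proof}
Fix an integer $m\ge2a+1$, let $\diff A$ be area measure, and put
\[
u(z):=\frac1\pi\int_\Hyp\Big(\frac{w-\bar w}{z-\bar w}\Big)^m\frac{F(w)}{z-w}\diff A(w).
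\]
The hyperbolic distance from $z$ to $w$ is at most $\log\frac{|z-\bar w|^2}{\im z\,\im w}$. After the affine change of variables which takes $z$ to $\imag$, we find that
\[
\frac{[u](z)}{\sigma(z)}\lesssim
\int_\Hyp\frac{(\im w)^{m-1-7a/4}}{|w+\imag|^{m-3a/2}|w-\imag|}\diff A(w)
\le\int_\Hyp\frac{\diff A(w)}{|w+\imag|^{1+a/4}|w-\imag|}<\infty.
\]
The factor $((w-\bar w)/(z-\bar w))^m$ is holomorphic in $z$ and equals $1$ at $z=w$, so $\bar\partial u=F$ in the sense of distributions. The kernel commutes with real translations, so $u$ is periodic.
\end{proof}

\subsection{The summation argument}

\begin{prop}
Let $p,q\in\Z_+$, and let $\psi\in L^1(\R)$ have integral $0$. Suppose that $L_\psi(e_{n/b})=0$ for $n\ge p$ and $L_\psi(e_{n/b}^\sharp)=0$ for $n\ge q$. Then $L_\psi(v)=0$ for every $v\in\calX$ which has an expansion on $\Hyp$ of the form
\begin{equation}
v=P+Q^\sharp,\qquad P=\sum_{n\ge p}P_n\,e_{n/b},\quad Q=\sum_{n\ge q}Q_n\,e_{n/b},\qquad[P]+[Q]\lesssim\rho.
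\label{eq:expansion}
\end{equation}
\label{prop:sum}
\end{prop}

\begin{proof}
For small $\varepsilon>0$, put
\[
\chi:=\e^{-\varepsilon\ell},\qquad\sigma:=\rho\chi.
\]
The constants below do not depend on $\varepsilon$. By Lemma \ref{lem:ell}, $\log\sigma$ is $\frac{3a}4$-Lipschitz, and
\begin{equation}
(\im z)|\bar\partial\chi|\lesssim\varepsilon\chi,\qquad|\chi\circ S-\chi|\lesssim\varepsilon\chi,\qquad\sigma\circ S\lesssim\sigma.
\label{eq:chi}
\end{equation}
The point of the definition is the identity $\varepsilon\sigma=\eta\,\partial_\eta\chi$, where $\eta=\im z$. As $0\le\chi\le1$, it combines with \eqref{eq:vertical} to give
\begin{equation}
\|\varepsilon\sigma\|_{\mathrm{geo}}\lesssim1.
\label{eq:key}
\end{equation}

By Lemma \ref{lem:dbar}, there are periodic solutions of $\bar\partial u_1=P\bar\partial\chi$ and $\bar\partial u_2=Q\bar\partial\chi$ with $[u_1]+[u_2]\lesssim\varepsilon\sigma$. The functions
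\[
P^\varepsilon:=\chi P-u_1,\qquad Q^\varepsilon:=\chi Q-u_2
\]
are holomorphic and periodic, and they tend locally uniformly to $P$ and $Q$ as $\varepsilon\to0$. They belong to $\calX$, since $[P^\varepsilon]+[Q^\varepsilon]\lesssim\sigma$. In particular they tend to $0$ at $\imag\infty$, so $P^\varepsilon=\sum_{n\ge1}P_n^\varepsilon e_{n/b}$, and likewise for $Q^\varepsilon$.

Fix $\varepsilon$. The Fej\'er means of $P^\varepsilon$ are averages of its real translates, so they are bounded in $\calX$, and they converge to $P^\varepsilon$ locally uniformly. The same holds for $Q^\varepsilon$, and both properties are preserved by $\sharp$. Lemma \ref{lem:cont} shows that $v^\varepsilon:=P^\varepsilon+(Q^\varepsilon)^\sharp$ satisfies
\[
L_\psi(v^\varepsilon)=\sum_{1\le n<p}P_n^\varepsilon L_\psi(e_{n/b})+\sum_{1\le n<q}Q_n^\varepsilon L_\psi(e_{n/b}^\sharp).
\]
The coefficients in these finite sums tend to $0$ with $\varepsilon$. Hence $L_\psi(v^\varepsilon)\to0$.

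On the other hand,
\[
v^\varepsilon=\chi v+(\chi\circ S-\chi)Q^\sharp-u_1-u_2^\sharp.
\]
By \eqref{eq:chi} and the invariance of $\rho$, we get $[v^\varepsilon]\le[v]+C\varepsilon\sigma$. By \eqref{eq:key}, the norms $\|v^\varepsilon\|$ stay bounded. Since $v^\varepsilon\to v$ locally uniformly, Lemma \ref{lem:cont} gives $L_\psi(v)=0$.
\end{proof}

\section{Expansions with the critical growth}
\label{sec:split}

\subsection{The conformal coordinate}
Let $\Omega:=\{z\in\Hyp:|\re z|<b,\ |\re(1/z)|<b\}$. Let $U\subset\Hyp$ be the periodic open set which in the strip $|\re z|\le b$ is given by $|\re(1/z)|<b$. Then $D\subset U$ and $U\cap S(U)=\Omega$. We need an open disk $\Delta$ with center $\frac12$ and radius $r_b\in(\frac12,\infty]$, and a periodic locally univalent map $\lambda:U\to\Delta\setminus(\{0\}\cup[1,\infty))$, with the following properties.
\begin{itemize}
\item $\lambda$ maps $\Omega$ conformally onto $\Delta\setminus((-\infty,0]\cup[1,\infty))$, and $\lambda\circ S=1-\lambda$ on $\Omega$.
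\item $\re\lambda\le\frac12$ on $D$, and the unit semicircle from $-1$ to $1$ is mapped onto the vertical diameter of $\Delta$, oriented upward.
\item As a function of $\e^{\imag\pi z/b}$, $\lambda$ has a simple zero at the origin.
\end{itemize}
Given such a map, the function
\[
\vartheta:=\frac{b\lambda'}{\imag\pi\lambda(1-\lambda)}
\]
is periodic and zero-free on $U$, positive on the imaginary axis, and tends to $1$ at $\imag\infty$. The branch of $\vartheta^a$ which tends to $1$ is periodic. Differentiating $\lambda\circ S=1-\lambda$, we see that $(\vartheta^a)^\sharp=\vartheta^a$ on $\Omega$.

For $b=1$, we take $\Delta=\C$ and the modular function $\lambda$, and then $\vartheta=\theta^4$. The transformation laws of the theta functions (see \cite{Cha}) show that as $z\to\pm1$ within the closure of $\Omega$,
\begin{equation}
|z^2-1|\asymp\im z,\qquad\log|\lambda(z)|\asymp\frac1{\im z},\qquad|\theta(z)^4\lambda(z)|\asymp\frac1{(\im z)^2}.
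\label{eq:cusp}
\end{equation}

For $b>1$, we map $\{z\in\Hyp:0<\re z<b,\ |z|>1\}$ conformally onto the upper left quarter of $\Delta$, so that $\imag,1,b$ go to $\frac12,\frac12+\imag r_b,\frac12-r_b$. We choose the scale $r_b$ so that $\infty$ goes to $0$. Reflections in the imaginary axis, the unit circle, and the lines $\re z=\pm b$ produce a map with the listed properties, again denoted by $\lambda$. A further reflection continues it conformally across the real intervals $\pm[1,b]$. In particular, $\vartheta$ is bounded on $D$ and bounded away from $0$ near $\pm1$.

\subsection{Existence of the expansion}
Let $\calV$ be the space of holomorphic functions $v$ on $\Hyp$ with
\[
|v(z)|\lesssim|z^2-1|^2\,|z+\imag|^{-2a-4}.
\]
It is invariant under $\sharp$, and contained in $\calX$ by \eqref{eq:inX}.

\begin{prop}
Let $p,q\in\Z_+$ with $p+q>a$, and let $v\in\calV$. If $b=1$, assume also that
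\begin{equation}
\int_{-1}^1v\,\theta^{4-d}R(\lambda)\,\diff z=0,\qquad R\in\calR_{p,q}.
\label{eq:moments}
\end{equation}
Then $v$ has an expansion \eqref{eq:expansion}.
\label{prop:split}
\end{prop}

\begin{proof}
\emph{Step 1: splitting on $\Omega$.} Put $M:=\vartheta^a\lambda^p(1-\lambda)^q$, and define $f$ on $\lambda(\Omega)$ by $v=Mf(\lambda)$. Consider the Cauchy integral
\[
\frac1{2\pi\imag}\int\frac{f(\zeta)}{\zeta-w}\diff\zeta
\]
along the vertical diameter of $\Delta$; it converges by the estimates in Step 2. Call it $f_1(w)$ for $\re w<\frac12$, and $-f_2(w)$ for $\re w>\frac12$. By the jump formula, $f_1$ continues to $\Delta\setminus[1,\infty)$, $f_2$ continues to $\Delta\setminus(-\infty,0]$, and $f=f_1+f_2$. The functions
\[
P:=\vartheta^a\lambda^p(1-\lambda)^qf_1(\lambda),\qquad Q:=\vartheta^a\lambda^q(1-\lambda)^pf_2(1-\lambda)
\]
are holomorphic and periodic on $U$. Their Fourier coefficients vanish for $n<p$ and $n<q$, respectively, and $v=P+Q^\sharp$ on $\Omega$.

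\emph{Step 2: the bound on $D$.} We claim that
\begin{equation}
|P(z)|+|Q(z)|\lesssim\e^{-\pi\im z/b},\qquad z\in D.
\label{eq:onD}
\end{equation}
By symmetry, it suffices to show that $P$ is bounded on the part of $D$ near the real axis.

Suppose first that $b>1$. Then $f$ vanishes to second order at the ends of the diameter. Move the contour to the broken line with the same ends and a vertex at $\frac34$. For $\re w\le\frac12$, the distance $|\zeta-w|$ is now at least a constant times the distance from $\zeta$ to the nearer end. So $f_1$ is bounded for such $w$, and the claim follows.

Suppose next that $b=1$. Put $N:=p+q-\lceil a\rceil\ge0$ and $\nu:=\lceil a\rceil-a\in[0,1)$. By \eqref{eq:cusp},
\[
|M|\asymp|\lambda|^{N+\nu}(\log|\lambda|)^{2a}\ \text{ near }\pm1,\qquad
|f(\zeta)|\lesssim|\zeta|^{-N-\nu}(\log|\zeta|)^{-2a-2}\ \text{ as }\zeta\to\infty.
\]
Since $\diff\lambda=\imag\pi\theta^4\lambda(1-\lambda)\diff z$, condition \eqref{eq:moments} says that $\int f(\zeta)\zeta^j\diff\zeta=0$ for $0\le j<N$. We may therefore replace the kernel $1/(\zeta-w)$ by $(\zeta/w)^N/(\zeta-w)$. After that, we move the contour to the rays $\frac12+r\e^{\pm\imag\pi/4}$, $r\ge0$. For large $w$ with $\re w\le\frac12$, this gives
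\[
|f_1(w)|\lesssim|w|^{-N}\int_0^\infty\frac{(2+r)^{-\nu}(\log(2+r))^{-2a-2}}{r+|w|}\diff r
\lesssim|w|^{-N-\nu}(\log|w|)^{-2a-1}.
\]
Hence $P=Mf_1(\lambda)$ is bounded near $\pm1$ in $D$, which proves \eqref{eq:onD}.

\emph{Step 3: continuation to $\Hyp$.} Setting $P:=v-Q^\sharp$ on $S(U)$, we extend $P$ to $U\cup S(U)$, a neighborhood of the closure $\overline\Omega$ of $\Omega$ in $\Hyp$. The maps $T$ and $T':=STS$ freely generate a group with fundamental domain $\Omega$. We can thus define a right action of this group on functions by
\[
V*T:=V\circ T,\qquad V*T':=v+\big((V-v)^\sharp\circ T\big)^\sharp.
\]
It has the form $V*\gamma=j_\gamma\cdot(V\circ\gamma)+c_\gamma$, with $j_\gamma$ and $c_\gamma$ holomorphic on $\Hyp$. The periodicity of $P$ and $Q$ says that $P*T=P$ on $U$ and $P*T'=P$ on $S(U)$. So the functions $P*\gamma$, defined near the tiles $\gamma^{-1}(\overline\Omega)$, agree near common sides. The tiles have no vertices in $\Hyp$, and we obtain a holomorphic continuation of $P$ to $\Hyp$. Then $Q=(v-P)^\sharp$ continues as well. Both functions remain periodic, and $v=P+Q^\sharp$ on $\Hyp$.

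\emph{Step 4: the global bound.} The function $\Phi:=[P]+[Q]$ is periodic. From $P=v-Q^\sharp$ and $Q=v^\sharp-P^\sharp$, we get
\begin{equation}
\Phi(z)\le\Phi(-1/z)+C(\im z)^a|z^2-1|^2.
\label{eq:step}
\end{equation}
Take $z_0\in\Hyp$ with $|\re z_0|\le b$. As long as $|z_j|<1$, let $z_{j+1}$ be $-1/z_j$, translated into the strip $|\re z|\le b$ if necessary. The process stops at some $z_n\in D$. With $\eta_j:=\im z_j$, we have $\eta_{j+1}=\eta_j/|z_j|^2$ and $\eta_n=h(z_0)$. By \eqref{eq:onD}, $\Phi(z_n)\lesssim\max\{1,\eta_n\}^{-a}\le\rho(z_0)$, so we may assume that $n\ge1$.

If $j\le n-2$, then $-1/z_j\notin D$, which means that $|\re(1/z_j)|>b\ge1$. Thus $|\re z_j|>|z_j|^2$, and one of the numbers $|z_j\pm1|^2$ is at most $1-|z_j|^2$. It follows that
\[
\eta_j^a|z_j^2-1|^2\le4\eta_j^a(1-|z_j|^2)\le\frac4a\,\eta_j^a(|z_j|^{-2a}-1)=\frac4a(\eta_{j+1}^a-\eta_j^a).
\]
When we iterate \eqref{eq:step}, these terms telescope, and the term with $j=n-1$ is $\Ordo(\eta_{n-1}^a)$. Since $\eta_{n-1}\le\min\{1,1/\eta_n\}$, we conclude that
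\[
\Phi(z_0)\lesssim\Phi(z_n)+\eta_{n-1}^a\lesssim\max\{1,\eta_n\}^{-a}\le\rho(z_0).\qedhere
\]
\end{proof}

\section{Proofs of the uniqueness statements}

\subsection{Radial functions}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
We begin with the functions $F_R$. Let $R\in\calR_{p,q}$ and $E:=\theta^{4-d}R(\lambda)$. At infinity, $R(w)=\Ordo(|w|^{1-\lceil a\rceil})$. By \eqref{eq:cusp}, we have near $\pm1$ in $D$ that
\[
|E(z)|\asymp(\im z)^{2a-2}|\lambda|^{a-1}|R(\lambda)|\lesssim(\im z)^{2a-2}|\lambda|^{a-\lceil a\rceil}.
\]
In particular, $E$ is bounded there. If $a\notin\Z$, or if $a=1$ and $R(\infty)=0$, then $E$ vanishes to infinite order at $\pm1$, and $F_R$ is a Schwartz function. If $a\ge2$ is an integer, then $F_R$ and its derivative with respect to $t=|x|^2$ are $\Ordo(t^{1-2a})$, so $t^aF_R\in\calA$ by (A1). If $a=1$ and $R=1$, then $|x|^2F_R(x)=\frac2\pi\sin(\pi|x|^2)$, which does not tend to $0$. Hence $F_R\in\calW_{d/2}(\R^d)$ except when $d=4$ and $R(\infty)\ne0$.

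We may push the semicircle up into $D$, and the vertical sides cancel. So the value of $F_R$ at $|x|^2=n$, for an integer $n\ge0$, is twice the coefficient of $\e^{-\imag\pi nz}$ in $E$. It is zero if $n$ exceeds the order of the pole of $R$ at $0$, and nonzero if $n\ge1$ equals that order. By \eqref{eq:contour} and the transformation laws of $\theta$ and $\lambda$, the Fourier transform of $F_R$ is $F_{R(1-\cdot)}$. The zeros of $\hat F_R$ are therefore governed in the same way by the pole at $1$. Thus $F_R$ has the asserted zeros. Moreover, if $F_R=0$, then $R$ has no poles, so it is a constant, and $2R=F_R(0)=0$. This gives the stated dimensions.

Conversely, let $\Psi$ be as in the theorem. By Lemma \ref{lem:local}, \eqref{eq:L} holds for some $\psi\in L^1(\R)$ with integral $0$. Choose $p'\ge p$ and $q'\ge q$ with $p'+q'>a$. By Propositions \ref{prop:sum} and \ref{prop:split} with $b=1$, the functional $L_\psi$ vanishes at each $v\in\calV$ which satisfies \eqref{eq:moments} for all $R\in\calR_{p',q'}$. As $\calR_{p',q'}$ has finite dimension, it contains an $R$ such that
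\begin{equation}
L_\psi(v)=\int_{-1}^1v\,\theta^{4-d}R(\lambda)\,\diff z,\qquad v\in\calV.
\label{eq:repr}
\end{equation}
For $t,\varepsilon>0$, we apply this to
\begin{equation}
v(z)=e_t(z)\bigg(\frac{z^2-1}{(z+\imag\varepsilon)^2-1}\bigg)^2(1-\imag\varepsilon z)^{-2a}.
\label{eq:test}
\end{equation}
This function lies in $\calV$, satisfies $|v|\le|e_t|$, and tends to $e_t$ pointwise as $\varepsilon\to0$. By dominated convergence, \eqref{eq:repr} holds for $e_t$, which says that $\Psi=F_R$. By the first part of the proof, the poles of $R$ at $0$ and $1$ have orders less than $p$ and $q$, so $R\in\calR_{p,q}$. It also shows that $R(\infty)=0$ if $d=4$.
\end{proof}

\begin{prop}
Let $b>1$, and let $\Psi\in\calW_{d/2}(\R^d)$ be radial. If $\Psi$ and $\hat\Psi$ vanish on the spheres of radii $\sqrt{n/b}$ for all large integers $n$, then $\Psi=0$.
\label{prop:dense}
\end{prop}

\begin{proof}
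Take $\psi$ from Lemma \ref{lem:local}. Propositions \ref{prop:sum} and \ref{prop:split}, with $p$ and $q$ large, show that $L_\psi=0$ on all of $\calV$. The functions \eqref{eq:test} then give $L_\psi(e_t)=0$ for every $t>0$.
\end{proof}

\subsection{Spherical harmonics}
\label{subsec:harm}
As in \cite{Sto}, we pass to general functions by the Bochner--Hecke identity. Let $Y$ be a homogeneous harmonic polynomial of degree $m$ on $\R^d$. The radial Schwartz functions, in any dimension, are the functions $\varphi(|x|^2)$ with $\varphi$ a Schwartz function on $[0,\infty)$. The identity states that the Fourier transform of $Y(x)\varphi(|x|^2)$ is $\imag^{-m}Y(y)\tilde\varphi(|y|^2)$, where $\tilde\varphi(|\cdot|^2)$ is the Fourier transform of $\varphi(|\cdot|^2)$ in $\R^{d+2m}$ (see \cite[Chapter IV]{SW}).

Given a tempered distribution $\Psi$ on $\R^d$, define the radial tempered distribution $\Psi_Y$ on $\R^{d+2m}$ by
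\[
\langle\Psi_Y,\varphi(|\cdot|^2)\rangle:=\langle\Psi,Y\varphi(|\cdot|^2)\rangle.
\]
Then $(\hat\Psi)_Y=\imag^{-m}\widehat{\Psi_Y}$. Off the origin, $\Psi_Y$ is given, as a distribution in the radius $r$, by a constant multiple of
\[
r^{-m}\int_{\Sph^{d-1}}\Psi(r\omega)Y(\omega)\diff\omega.
\]
So $\Psi_Y$ and $\widehat{\Psi_Y}$ vanish on every sphere on which $\Psi$ and $\hat\Psi$, respectively, vanish. Since $\frac d2+m=\frac{d+2m}2$, the critical exponent is preserved:
\[
\Psi\in\calW_{d/2}(\R^d)\quad\Longrightarrow\quad\Psi_Y\in\calW_{(d+2m)/2}(\R^{d+2m}).
\]
Finally, if all $\Psi_Y$ vanish, then $\Psi$ annihilates every polynomial times $\e^{-\pi|x|^2}$, and hence $\Psi=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:radial} with $p=q=1$ to each $\Psi_Y$. If $d+2m\ge4$, we get $\Psi_Y=0$. If $d+2m\le3$, we get that $\Psi_Y$ is a multiple of $\Theta_{d+2m}(|\cdot|^2)$. The latter case occurs only for $m=0$, $d\le3$, and for $m=1$, $d=1$. After we subtract from $\Psi$ suitable multiples of the corresponding functions $Y(x)\Theta_{d+2m}(|x|^2)$, all the $\Psi_Y$ vanish.
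\end{proof}

\section{Failure of uniqueness}

\subsection{Exponents below $d/2$}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For real $c$, put $k:=\sqrt{1+c^2}$ and $Z(z):=1+2cz-z^2=k^2-(z-c)^2$. The principal branch of $Z^{a-1}$ is holomorphic on $\Hyp$. The geodesic $\gamma$ from $c-k$ to $c+k$ passes through $\imag$, and
\[
(z/\imag)^{2a-2}Z(-1/z)^{a-1}=Z(z)^{a-1},
\]
since $Z(-1/z)=(z/\imag)^{-2}Z(z)$ and the branches agree at $z=\imag$. By \eqref{eq:contour}, the function
\[
\int_\gamma Z(z)^{a-1}G_z(x)\,\diff z=k^{2a-1}\e^{\imag\pi c|x|^2}\int_{[-1,1]}(1-u^2)^{a-1}\e^{\imag\pi ku|x|^2}\diff u
\]
is its own Fourier transform. Here we moved $\gamma$ down to the real axis. By Poisson's formula, the last integral is a nonzero multiple of $|x|^{1-2a}J_{a-1/2}(\pi k|x|^2)$. (For $c=0$ this is a classical self-reciprocal function; cf.\ \cite[Chapter IX]{Tit}.) Subtracting the instances $c=b$ and $c=-b$, we see that $\hat\Xi_b=\Xi_b$.

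The substitution $u\mapsto1-2u$ shows that, with $t=|x|^2$, the function $t^a\Xi_b$ is a constant multiple of $\sin(\pi bt)\e^{\imag\pi kt}\kappa(2kt)$. By \eqref{eq:kappa}, this is a finite linear combination of exponentials $\e^{\imag\pi\tau t}$, $\tau\in\R$, plus an element of $\calA$. Since $1/\Lambda\in\calA$ by (A2), we get $t^a\Xi_b/\Lambda\in\calA$, as claimed. For $s<d/2$, choose $\Lambda$ so that $\Lambda(t)=t^{a-s/2}$ for $t\ge1$.
\end{proof}

\subsection{Sparse spheres}
For $d=1$, the failure of uniqueness when $b<1$ is contained in \cite{KNS}. For completeness, we give a short argument for all $d$.

\begin{prop}
If $0<b<1$, there is a radial Schwartz function $\Psi=\hat\Psi\ne0$ on $\R^d$ which vanishes on $|x|^2=n/b$ for all $n\in\Z_+$.
\label{prop:sparse}
\end{prop}

\begin{proof}
Choose $\eta>0$ with $b^2+\eta^2<1$, and let $I$ be the segment from $-b+\imag\eta$ to $b+\imag\eta$. On $I$ we have $\im(-1/z)\ge\eta':=\eta/(b^2+\eta^2)>\eta$. For a sequence $c=(c_n)_{n\ge N}$ with $\|c\|:=\sum_n|c_n|\e^{\pi\eta n/b}<\infty$, put
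\[
\Phi_c(x):=\frac1{2b}\int_I\sum_{n\ge N}c_n\e^{-\imag\pi nz/b}\,G_z(x)\,\diff z.
\]
This Schwartz function equals $c_n$ on $|x|^2=n/b$, and $|\hat\Phi_c(y)|\le\eta^{-2a}\|c\|\e^{-\pi\eta'|y|^2}$. Fix $N$ so large that the map $K$, which sends $c$ to the values of $\hat\Phi_c$ on $|y|^2=n/b$, $n\ge N$, has norm less than $1$.

Let $F$ be a finite linear combination of the functions $G_{\imag r}+\hat G_{\imag r}$ with $1<r<1/\eta$. Its values on the same spheres form a sequence of finite norm, which equals $c+Kc$ for a unique $c$. Then $\Psi:=F-\Phi_c-\hat\Phi_c$ is Fourier invariant and vanishes on $|x|^2=n/b$ for $n\ge N$.

The linear map $F\mapsto\Psi$ is injective. Indeed, $\Psi=\int G_z\,\diff\mu(z)$, where $\mu$ is carried by the disjoint arcs $I$ and $S(I)$ and by finitely many points $\imag r,\imag/r$ off these arcs. If $\Psi=0$, then $\mu$ annihilates all polynomials. By Runge's theorem the point masses vanish, so $F=0$. The functions $\Psi$ thus form an infinite-dimensional space, in which we can meet the remaining $N-1$ conditions nontrivially.
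\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $s\ge d/2$, so that $\calW_s(\R^d)\subset\calW_{d/2}(\R^d)$. For $b=1$ and $d\ge4$, uniqueness is Theorem \ref{thm:main}. For $b>1$ it follows, with finitely many spheres omitted, from Proposition \ref{prop:dense} applied to each of the distributions $\Psi_Y$ of Subsection \ref{subsec:harm}. In the remaining cases, uniqueness fails: by Proposition \ref{prop:sharp} if $s<d/2$, by Proposition \ref{prop:sparse} if $b<1$, and because of the Schwartz function $\Theta_d(|x|^2)$ if $b=1$ and $d\le3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMRV1} A. Bakan, H. Hedenmalm, A. Montes-Rodr\'\i{}guez, D. Radchenko, M. Viazovska, \emph{Fourier uniqueness in $\R^4$}. arXiv preprint, July 2020.

\bibitem{BHMRV2} A. Bakan, H. Hedenmalm, A. Montes-Rodr\'\i{}guez, D. Radchenko, M. Viazovska, \emph{Fourier uniqueness in even dimensions}. Proc. Natl. Acad. Sci. USA \textbf{118} (2021), no. 15, e2023227118.

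\bibitem{BRS} A. Bondarenko, D. Radchenko, K. Seip, \emph{Fourier interpolation with zeros of zeta and $L$-functions}. Constr. Approx. \textbf{57} (2023), 405--461.

\bibitem{BS} A. Bondarenko, K. Seip, \emph{Fourier-invariant functions with dense zero sets}. arXiv:2608.13468.

\bibitem{Cha} K. Chandrasekharan, \emph{Elliptic functions}. Springer, Berlin, 1985.

\bibitem{Hed} H. Hedenmalm, \emph{Skewed hyperbolic Fourier series}. arXiv:2612.20064.

\bibitem{HM1} H. Hedenmalm, A. Montes-Rodr\'\i{}guez, \emph{Heisenberg uniqueness pairs and the Klein--Gordon equation}. Ann. of Math. (2) \textbf{173} (2011), 1507--1527.

\bibitem{HM2} H. Hedenmalm, A. Montes-Rodr\'\i{}guez, \emph{The Klein--Gordon equation, the Hilbert transform, and dynamics of Gauss-type maps}. J. Eur. Math. Soc. \textbf{22} (2020), 1703--1757.

\bibitem{HM3} H. Hedenmalm, A. Montes-Rodr\'\i{}guez, \emph{The Klein--Gordon equation, the Hilbert transform and Gauss-type maps: $H^\infty$ approximation}. J. Anal. Math. \textbf{144} (2021), 119--190.

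\bibitem{HM4} H. Hedenmalm, A. Montes-Rodr\'\i{}guez, \emph{Hyperbolic Fourier series and the Klein--Gordon equation}. arXiv:2401.06871.

\bibitem{KNS} A. Kulikov, F. Nazarov, M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}. J. Math. Phys. Anal. Geom. \textbf{21} (2025), 84--130.

\bibitem{RS} D. Radchenko, M. Stoller, \emph{Fourier non-uniqueness sets from totally real number fields}. Comment. Math. Helv. \textbf{97} (2022), 513--553.

\bibitem{RV} D. Radchenko, M. Viazovska, \emph{Fourier interpolation on the real line}. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

\bibitem{RaSt} J. P. G. Ramos, M. Stoller, \emph{Perturbed Fourier uniqueness and interpolation results in higher dimensions}. arXiv:2103.12015.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}. Princeton University Press, 1971.

\bibitem{Sto} M. Stoller, \emph{Fourier interpolation from spheres}. Trans. Amer. Math. Soc. \textbf{374} (2021), 8045--8079.

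\bibitem{Tit} E. C. Titchmarsh, \emph{Introduction to the theory of Fourier integrals}. Second edition, Oxford University Press, 1948.

\end{thebibliography}

\end{document}
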